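# Letter: A fluctuation-induced shock at the critical point of a nonconserving exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical point at which a steady-state shock is born in the exclusion process with Langmuir kinetics has so far been described by mean-field theory. We determine the finite-size scaling at this point for the stochastic model on $N$ sites. In a window of width $N^{-1/2}$ on both sides of the critical injection rate, the steady state contains a shock of height $N^{-1/6}$ at a distance $N^{2/3}$ from the exit. The profile on this scale is fixed by one random variable, whose law is a truncated Gaussian with an explicit variance parameter. These results are proved, and they differ from both mean-field and domain-wall theory.

---

In the totally asymmetric simple exclusion process (TASEP), particles hop in one direction along a chain on which no site can hold two of them [1]. With open ends the steady state is known exactly [2]. If particles can also attach and detach along the chain (Langmuir kinetics), the process becomes a basic model of motor proteins on a filament [3], and no exact solution is available.

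When the Langmuir rates are of order $1/N$, they compete with the boundary reservoirs and can pin a shock inside the chain. The phase diagram is known from mean-field theory [3–5], and the fluctuations of the shock are usually modelled by a random walk [4]. Rigorous work covers the macroscopic density of the conserving model [6] and of a variant with added viscosity and strong sources [7]. It also covers the shock position in the conserving model [8].

Mukherji and Bhattacharjee [9] showed that the shock forms by deconfinement of a boundary layer, and that this "shockening" line ends at a critical point (see also [3, 10]). Let $\Delta\alpha=\alpha-\alpha_c$ be the deviation of the injection rate from its critical value. In their theory there is no shock for $\Delta\alpha\le0$. For $\Delta\alpha>0$ the shock has height $h\sim\Delta\alpha^{1/3}$ and lies $\Lambda\sim N\Delta\alpha^{2/3}$ sites from the exit. They left open whether fluctuations change the critical behaviour.

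We show that they do. The true critical region is
$$\Delta\alpha\sim N^{-1/2},\qquad \Lambda\sim N^{2/3},\qquad h\sim N^{-1/6},\tag{1}$$
and a detached shock is present throughout it, including its low-density side. For comparison, balancing the terms of the mean-field equation of [9] at $\alpha_c$ gives an attached layer of $N^{1/3}$ sites and amplitude $N^{-1/3}$. Inserting the two mean-field branches into the random walk of [4] gives a weight of the form $\exp(-\mathrm{const}\,\Lambda^{5/2}N^{-3/2})$, hence $\Lambda\sim N^{3/5}$.

The model has occupation numbers $\eta_1,\dots,\eta_N$ and unit hopping rate. Particles are injected at rate $\alpha$ and extracted at the critical rate $1/2$. They attach and detach at every site with rates $\omega_a$ and $\omega_d$. Put
$$\omega=\omega_a+\omega_d=\Omega/N,\qquad r=\omega_a/\omega,\qquad \mu=r-\tfrac12,\qquad j(\rho)=\rho(1-\rho).$$
We take $1/2<r<1$; the case $r<1/2$ is its particle–hole image. The critical rate $\alpha_c$, assumed to lie in $(0,1/2)$, is defined by
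$$\Omega=\int_{\alpha_c}^{1/2}\frac{1-2\rho}{r-\rho}\,d\rho.\tag{2}$$

The profile near the exit is described by $S(\ell)=\sum_{i>N-\ell}(\eta_i-\frac12)$. As in [8], we locate the shock at an extremum: $\Lambda$ is the first maximizer of $S$, and $q_N=2N^{-1/2}S(\Lambda)$. Define
$$\lambda=\frac{\mu(1-2\alpha_c)}{r-\alpha_c},\qquad \sigma^2=2\mu^2\!\int_{\alpha_c}^{1/2}\!\frac{j(\rho)}{(r-\rho)^2}\,d\rho,\qquad f(y)=\tfrac23\sqrt{\Omega\mu}\;y^{3/2}.\tag{3}$$
Finally, write the stationary exit current of the same chain with $\alpha=1$ as $J_*=\frac14+\kappa_NN^{-1/2}$.

**Theorem.** *One has $0\le\kappa_N\le\sqrt{r\Omega/2}+o(1)$. Let $\alpha=\alpha_c+aN^{-1/2}$ with $a$ fixed. In the steady state, for every $y_0>0$,*
$$\sup_{0\le y\le y_0}\Big|N^{-1/2}S(\lfloor yN^{2/3}\rfloor)-\min\{f(y),\,q_N-f(y)\}\Big|\to0\tag{4}$$
*in probability. The distribution function of $q_N$ differs by $o(1)$, uniformly, from that of the density*
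$$P(q)\propto\exp\!\Big[-\frac{\Omega}{\sigma^2}(q-\bar q_N)^2\Big]\quad(q>0),\qquad \bar q_N=\frac{\lambda a-\kappa_N}{\Omega}.\tag{5}$$

Thus the coarse-grained density is $\frac12+N^{-1/6}\sqrt{\Omega\mu y}$ between the shock and the exit, and $\frac12-N^{-1/6}\sqrt{\Omega\mu y}$ upstream of the shock. The position and height of the shock are, to leading order,
$$\Lambda=N^{2/3}\Big(\frac{3q_N}{4\sqrt{\Omega\mu}}\Big)^{2/3},\qquad h=N^{-1/6}(6\Omega\mu q_N)^{1/3}.\tag{6}$$
Letting $a\to+\infty$ in these limit laws gives $h=(6\mu\lambda\Delta\alpha)^{1/3}$, the result of [9] including its amplitude. For $a\to-\infty$, $q$ becomes exponential with mean $\sigma^2/(2\lambda|a|)$. The precursor of the transition is therefore a detached shock at $\Lambda\sim N^{1/3}|\Delta\alpha|^{-2/3}$.

The proof treats the particles behind the shock as a queue, with Gaussian arrivals and an almost deterministic service rate. It uses the backward paths introduced for the conserving TASEP in [11], and comparison with product states of nearby densities, as in [12]. The transport of Gaussian fluctuations along characteristics goes back to [13]. The main new ingredient is an ordering property of backward paths that survives Langmuir kinetics.

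We construct all processes from the same Poisson clocks [1]. Bond $x\in\{0,\dots,N\}$ lies between sites $x$ and $x+1$ and rings at rate one. A ring of an inner bond moves a particle across it if possible, and is always called *effective*. Rings of bonds $0$ and $N$ carry uniform marks in $[0,1]$. They are effective for a process if the mark is below its injection or extraction rate, respectively.

Each site also rings at rate $\omega$, with a uniform mark. It is then filled if the mark is below the *refill probability* $\nu$ of the process, and emptied otherwise. Our model has $\nu=r$. Sitewise order is preserved if the upper process has the larger injection rate, the larger $\nu$ and the smaller extraction rate. Stationary processes are run from time $-\infty$. We write $\eta$ for the process of the theorem and $\xi$ for the stationary process with $\alpha=1$.

A *wave* is a process with injection rate $\rho(u)$ and extraction rate $1-\rho(u)$ at time $u$, where $\dot\rho=\omega(\nu-\rho)$, started from the product state of density $\rho$. It remains in the product state of density $\rho(u)$, because the hopping and boundary terms together leave that state invariant. The stationary wave with $\rho=\nu=k$ is denoted by $\zeta^{[k]}$. Note that $\zeta^{[\alpha]}\le\eta\le\xi$ and $\zeta^{[1/2]}\le\xi$.

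For any process $\zeta$, let $A$ and $E$ count entries and exits, and let $m_u(x)=\sum_{i\le x}\zeta_i(u)$. The net number of attachments at site $i$ has differential $\omega(\nu-\zeta_i)du+dM_i$, where $M_i$ is a martingale. Superscripts indicate the process when needed. We write
$$I_s^t(dY)=\int_{(s,t]}e^{-\omega(t-u)}dY_u,\qquad T=t-s.$$
This integral is a convex combination of the increments $Y(u,t]$ with $s\le u\le t$, so uniform bounds on increments carry over to it.

Let $\pi_u$ be a path on the bonds. The sites $i\le\pi_u$ are on its *left*. Let $\Phi$ be the net number of particles passing from its left to its right, and put $dM^<=\sum_{i\le\pi}dM_i$ and $dM^>=\sum_{i>\pi}dM_i$. Particle balance gives
$$m_t(\pi_t)=e^{-\omega T}m_s(\pi_s)+I_s^t\big(dA-d\Phi+\omega\nu\pi\,du+dM^<\big).\tag{7}$$

The *backward path* of $\zeta$ from $(x,t)$ is traced downwards in time. It stays at bond $x$ until it meets an effective ring there. It then moves to $x+1$ if $x=0$, or if $0<x<N$ and site $x$ was occupied just before the ring. Otherwise it moves to $x-1$. The rule is then repeated.

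**Lemma 1.** *Let $\pi$ be a backward path of $\zeta$, and let $\zeta'$ be a second process. Call an end harmless if no ring effective for $\zeta'$ alone occurs there while $\pi$ sits at it. Forward in time the following hold.*

*(a) If both ends are harmless, $d\Phi^{\zeta'}\le d\Phi^\zeta$.*

*(b) Suppose the exit is harmless, and $\zeta'$ has at least the injection rate and refill probability of $\zeta$. Then the ordering $\zeta\le\zeta'$ on the left of $\pi$ persists.*

*(c) Suppose the entrance is harmless, and $\zeta'$ has at least the extraction rate and at most the refill probability of $\zeta$. Then the number of sites on the right of $\pi$ with $\zeta'>\zeta$ never increases. For equal extraction rates, it drops at each exit made by $\zeta'$ alone.*

*(d) If $\zeta\le\zeta'$ on the left and $\zeta\ge\zeta'$ on the right, the two fluxes agree at each step of $\pi$ whose ring is effective for both.*

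*Proof.* The bond at which $\pi$ sits has no ring effective for $\zeta$, and every forward step ends at the bond that rings. At a step, one site changes sides. If it passes to the right, the flux of either process is its occupation after the ring, which equals $1$ for $\zeta$. If it passes to the left, the flux is minus that occupation, which equals $0$ for $\zeta$. This proves (a).

It also shows that no site with $\zeta>\zeta'$ is transferred to the left, and none with $\zeta'>\zeta$ to the right. Apart from such transfers, each ring acts on sites lying on one side of $\pi$. Under the stated hypotheses it does not increase the number of disagreements of the relevant sign there. Also, site $N$ is on the right just before every exit ring effective for $\zeta$. This gives (b) and (c).

For (d), consider a step at an inner bond $x$. Just before it, site $x$ is either on the left with $\zeta_x=1$ or on the right with $\zeta_x=0$. The orderings force $\zeta'_x=\zeta_x$, so the fluxes agree. At an end bond the claim is immediate. ∎

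We next need some probabilistic estimates. Put $L=N\log^2N$, so that $e^{-\omega L}$ is smaller than any power of $N$. All times lie in $[-CL,0]$ for a large constant $C$. Earlier contributions to discounted integrals are negligible.

We write $X\prec Y$, or $X=O_\prec(Y)$, if for all $\varepsilon,k>0$ and large $N$ one has $|X|\le N^\varepsilon Y$ with probability at least $1-N^{-k}$. Such bounds survive unions over polynomially many cases. The starting times and density shifts of auxiliary waves are therefore taken on a grid of mesh $N^{-10}$. A grid cell contains $\prec1$ rings, so bounds at grid times extend to all times. The symbols $\simeq$, $\lesssim$ and $\gtrsim$ allow an error $O_\prec(N^{0.49})$.

Besides Hoeffding's inequality we use Freedman's [14]. For a martingale with jumps at most one, the probability of moving by more than $z$ while its predictable variance is at most $v$ is at most $2e^{-z^2/(2v+2z)}$.

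**Lemma 2.** *Uniformly over backward paths of the processes considered, and over the deterministic paths of bounded speed used below:*

*(a) the increments of $M^<$ and $M^>$ over $(s,t]$ are $\prec1+\sqrt T$;*

*(b) for a wave of density $\rho$,*
$$\Phi(s,t]-\int_s^t\big(j(\rho)\,du-\rho\,d\pi\big)\prec1+\sqrt T;\tag{8}$$

*(c) a backward path of a wave that avoids both ends during $(s,t)$ satisfies*
$$\pi_t-\pi_s-\int_s^t(1-2\rho)\,du\prec1+T^{3/4}.\tag{9}$$

*Proof.* (a) A backward path advances $n$ bonds only if $n$ consecutive bonds ring in order, so $\pi_t-\pi_s\prec1+T$. The sum of the $M_i$ over a space-time rectangle of area $\mathcal A$ is $\prec1+\sqrt{\omega\mathcal A}$.

We use a dyadic decomposition of the kind familiar from matching problems [15]. Split $[s,t]$ into $2^k$ equal intervals and freeze $\pi$ at the start of each. For $k=0$ the region on either side is one rectangle, contributing $\prec1+\sqrt T$. Passing from $k$ to $k+1$ adds or removes $2^k$ rectangles with sides $\prec1+2^{-k}T$. These contribute $\prec2^k+T/\sqrt N$.

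Stop when $2^{-k}T\le\sqrt N$. The remainder is covered by $2^k\le1+2T/\sqrt N$ squares of side $\prec\sqrt N$. In each, the number of site rings and its compensator are $\prec1$. Since $T/\sqrt N\prec\sqrt T$, (a) follows.

(b) First let $\pi$ be constant, and take $n$ neighbouring inner bonds, with $n$ of order $\min(1+T,N)$. Their average current is the time integral of $n^{-1}\sum_i\zeta_i(1-\zeta_{i+1})=j(\rho)+O_\prec(n^{-1/2})$, plus a martingale that is $\prec1+\sqrt{T/n}$. Each of these currents differs from the one at $\pi$ by the change of mass and the net attachments in between. That difference has mean zero and is $\prec\sqrt n$. This gives (8) for constant paths.

For a general path, apply particle balance to the region between $\pi$ and the fixed bond $\pi_s$. The mean terms add up to $-\int\rho\,d\pi$. The errors are $\prec1+\sqrt T$ by (a) and Hoeffding's inequality.

(c) Apply Lemma 1(a) and (8) to the waves with parameters $\rho\pm\delta$ and $\nu\pm\delta$. Since $j(\rho\pm\delta)-j(\rho)=\pm\delta(1-2\rho)-\delta^2$, the left side of (9) is $\prec\delta T+(1+\sqrt T)/\delta$. Take $\delta$ to be a small multiple of $(1+T)^{-1/4}$. ∎

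Along a characteristic, that is, a solution of $\dot x=1-2\rho$, the flux fluctuates much less.

**Lemma 3.** *Let $w=N^{0.8}$, and let $\pi$ be the integer part of a characteristic of the wave that stays at least $4w$ from both ends. Then the left side of (8) is $\prec N^{0.4}$.*

*Proof.* Call this quantity $\Psi$, and let $\Psi^\pm$ be the same quantity for $\pi\pm2w$. All three have mean zero. Particle balance in the strips between the paths gives $\Psi-\Psi^\pm\prec\sqrt w$.

Split the configuration at time $s$ and the later clocks into the parts $\mathsf L$ and $\mathsf R$ on the two sides of $\pi$. Let $\mathsf L'$ and $\mathsf R'$ be independent copies. By (9), backward paths starting at $\pi-w$ do not reach $\pi-1$. The proof of Lemma 1(b) uses only clocks at or to the left of the backward path. Applying it in both directions shows that replacing $\mathsf R$ by $\mathsf R'$ leaves the wave unchanged on the left of $\pi-w$. Hence $\Psi^-(\mathsf L,\mathsf R)=\Psi^-(\mathsf L,\mathsf R')$.

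In the same way, Lemma 1(c) gives $\Psi^+(\mathsf L,\mathsf R')=\Psi^+(\mathsf L',\mathsf R')$. Both identities fail only with superpolynomially small probability. Therefore $\Psi(\mathsf L,\mathsf R)-\Psi(\mathsf L',\mathsf R')\prec\sqrt w$. The two terms are independent copies with mean zero and polynomially bounded moments, so each is $\prec\sqrt w$. ∎

For $\zeta^{[1/2]}$, the line $x=N-\lceil4w\rceil$ is a characteristic. Particle balance between this line and the exit yields
$$E^{[1/2]}(s,t]-T/4\prec N^{0.4}.\tag{10}$$

We can now describe the entrance. Let $\zeta^0$ be the stationary TASEP with boundary rates $\alpha$ and $1-\alpha$ and no Langmuir kinetics, on a chain extended to $2CL$ sites. It is independent of the site clocks, and Lemmas 1–3 apply to it with the same proofs.

**Lemma 4.** *The entry count of $\eta$ satisfies $A(s,t]-j(\alpha)T\prec1+\sqrt T$ and*
$$A(s,0]-j(\alpha)|s|=\sum_{i\le(1-2\alpha)|s|}\big(\zeta^0_i(0)-\alpha\big)+O_\prec(N^{0.4}).\tag{11}$$

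*Proof.* For $\zeta^0$ both claims follow from (8), Lemma 3 and particle balance along the characteristic leaving $(0,s)$. Its initial piece, of duration $O(w)$, is handled by (8). It remains to show that $A(s,t]-A^0(s,t]\prec1$.

Consider a backward path of $\eta$ that is away from the entrance during $(s,t)$ and reaches it at time $t$. Suppose that either it left the entrance at time $s$, or $T=L$. Compare its flux with that of $\zeta^{[1/2]}$ using Lemma 1(a) and (8). Insert the result in (7) and integrate $d\pi$ by parts. This gives
$$I_s^t(dA)\ge I_s^t\big((\tfrac14-\omega\mu\pi)du\big)-O_\prec(1+\sqrt T)\ge(\tfrac14-\Omega\mu)I_s^t(du)-O_\prec(1+\sqrt T).$$
On the other hand, $\eta\ge\zeta^{[\alpha]}$ implies $I_s^t(dA)\le j(\alpha)I_s^t(du)+O_\prec(1+\sqrt T)$. Equation (2) gives $\Omega\mu<(\frac12-\alpha_c)^2=\frac14-j(\alpha_c)$. Hence $T\prec1$.

So backward paths of $\eta$ started at the entrance stay within $O_\prec(1)$ of it. By (9), the same holds for $\zeta^0$. Across such a path, the flux of either process equals its entry count up to $O_\prec(1)$, since only $\prec1$ site rings occur that close to the entrance. Lemma 1(a), used in both directions, finishes the proof. ∎

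To follow the fluctuations to the exit, introduce the discounted height
$$G_t(x)=D_t+S_t(N-x),\qquad D_t=I_{-\infty}^t\big(dE-\tfrac14du\big).$$
Along any path, with $\ell_u=N-\pi_u$, particle balance on the right reads
$$G_t(\pi_t)=e^{-\omega T}G_s(\pi_s)+I_s^t\big(d\Phi+\tfrac12d\pi-\tfrac14du+\omega\mu\ell\,du+dM^>\big).$$
For a backward path of $\eta$ that avoids the entrance, comparison with $\zeta^{[1/2]}$ and Lemma 2 therefore give
$$G_t(\pi_t)\ge e^{-\omega T}G_s(\pi_s)+I_s^t(\omega\mu\ell\,du)-O_\prec(1+\sqrt T).\tag{12}$$
The same holds for $\xi$ and any of its backward paths.

Let $\zeta^s$ be the wave with $\nu=r$ started from $\zeta^{[\alpha]}$ at time $s$. At age $\theta$ its density is $\rho(\theta)=r-(r-\alpha)e^{-\omega\theta}$. Define $\tau$ by $\rho(\tau)=1/2$, and let $\Gamma(\theta)=\int_0^\theta(1-2\rho)\,du$. By (2),
$$b:=\mu\big(N-\Gamma(\tau)\big)=\lambda a\sqrt N/\Omega+O(1).$$
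For $0\le\theta\le\tau$ put $p=\frac12-\rho(\theta)$ and $\ell=N-x$, and define
$$\bar G(x,\theta)=\frac{j(\rho)-\frac14}{\omega}+(r-\rho)(x-\Gamma)+\mu\ell=b-p\Big(\ell-\frac b\mu\Big)+\frac1\omega\int_0^p\frac{2z(p-z)}{\mu+z}\,dz.\tag{13}$$
Since $\partial_\theta\bar G=-\omega(r-\rho)(x-\Gamma)$, the minimum $g(x)=\min_\theta\bar G(x,\theta)$ is attained at $\Gamma(\theta)=\min\{x,\Gamma(\tau)\}$. Also $g\le\bar G(x,\tau)=b$, and $b-g$ is of order $\ell^{3/2}N^{-1/2}$ for $\ell\ge N^{2/3}$. For $\ell=yN^{2/3}$ with $y\le y_0$,
$$g(N-\ell)=b-\sqrt Nf(y)+O(N^{1/3}),\tag{14}$$
and the optimal age satisfies $\tau-\theta=O(N^{5/6})$.

Define the delay $d_i$ by $\Gamma(\tau-d_i)=\min\{i,\Gamma(\tau)\}$. The noise of $\eta$ that has reached the exit by time $t$ is
$$Z_t=\int_{-\infty}^{t-\tau}e^{-\omega(t-u)}\big(dA_u-j(\alpha)du\big)+\sum_i\int_{-\infty}^{t-d_i}e^{-\omega(t-u)}dM_i(u).\tag{15}$$
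Lemma 4 and Freedman's inequality give $Z_t\prec\sqrt N$ and $Z_t-Z_s\prec1+\sqrt T$.

Call a backward path of $\eta$ from $(x,t)$ *young* if it last left the entrance at a time $s\ge t-\tau$ and did not visit the exit during $(s,t)$. In Lemma 5 and its consequences we discard the event, of probability $o(1)$, that two rings are closer in time than $2N^{-10}$. We may then replace the departure time by a grid time just before it, with no ring in between.

**Lemma 5.** *For $0\le\theta=t-s\le\tau$ there are random variables $X=X(x,s,t)\prec\sqrt N$ such that*
$$G_t(x)\le\bar G(x,\theta)+X.\tag{16}$$
*Equality holds if the path from $(x,t)$ is young with departure time $s$. Moreover,*
$$G_t(x)-g(x)\prec\sqrt N.\tag{17}$$
*If $\tau-\theta\le N^{0.95}$ and $N-x\le N^{0.9}$, then $X\simeq Z_t$.*

*Proof.* Write $\zeta=\zeta^s$. Let $n_u$ be the number of sites with $\zeta_i>\eta_i$, so that $n_s=0$. Hopping and exits do not increase $n$. An entry ring changes it by at most $dA^\zeta-dA$. Site rings contribute $-\omega n\,du+dM^-$, where
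$$dM^-=\sum_i1_{\{\zeta_i>\eta_i\}}\big(dM_i^\zeta-dM_i\big).$$
Hence
$$m^\zeta_t(x)-m_t(x)\le n_t\le I_s^t\big(dA^\zeta-dA+dM^-\big).\tag{18}$$

Along a young path, Lemma 1(b,c) gives $\eta\le\zeta$ on the left and $\eta\ge\zeta$ on the right. The fluxes then agree by Lemma 1(d), and $dM^-$ is the difference of the two terms $dM^<$. Subtracting the two versions of (7) shows that (18) is an equality.

Particle balance on the whole chain gives
$$G_t(x)=I_{-\infty}^t\Big(dA+\sum_idM_i\Big)+rN-\frac1{4\omega}-\frac{N-x}2-m_t(x).$$
Insert (18), and use the identity
$$e^{-\omega\theta}j(\alpha)+\omega\int_0^\theta e^{-\omega(\theta-u)}j(\rho(u))\,du=j(\rho)-\omega(r-\rho)\Gamma,$$
which is checked by differentiation. The result is (16), with
$$X=e^{-\omega\theta}I_{-\infty}^s\big(dA-j(\alpha)du\big)+I_{-\infty}^t\Big(\sum_idM_i\Big)+I_s^t\big(dA^\zeta-j(\rho)du+dM^-\big)-\big(m_t^\zeta(x)-\rho x\big).\tag{19}$$
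Each term is $\prec\sqrt N$. This also proves the upper half of (17).

For the lower half, follow the backward path from $(x,t)$. If it avoids the entrance for a time $L$, then (12) gives $G_t(x)\ge-O_\prec(\sqrt N)$. This suffices because $g\le b=O(\sqrt N)$. Otherwise let $s$ be its last departure time, and set
$$s_1=\min\{t,\ s+\tau,\ \text{first time at the exit after }s\}.\tag{20}$$
The path up to $s_1$ is young, so (16) is an equality there. If $s_1=t$ we are done. If $s_1<t$, then $\bar G\ge b-O(N^{1/3})$ at that point, and (12) applies from $s_1$ to $t$.

For the last assertion, let $\hat\Gamma_u=\min\{N,\lfloor\Gamma(u-s)\rfloor\}$. Call a site misplaced if it has $\zeta_i>\eta_i$ on the right of $\hat\Gamma$, or $\zeta_i<\eta_i$ on its left. The number of misplaced sites is
$$n_u-m^\zeta_u(\hat\Gamma_u)+m_u(\hat\Gamma_u).$$
By (18), this is at most the difference between the two sides of (16) at $(\hat\Gamma_u,u)$. By (17), it is therefore $\prec\sqrt N$. Consequently the martingale with differential $dM^--\sum_{i\le\hat\Gamma}(dM_i^\zeta-dM_i)$ has predictable variance $\prec\sqrt N$, and is $\prec N^{1/4}$.

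The curve $\hat\Gamma$ spends a time $O(N^{0.9})$ within $4w$ of the ends. Use (8) there and Lemma 3 elsewhere. The centred form of (7) for $\zeta$ then gives
$$I_s^t\Big(dA^\zeta-j(\rho)du+\sum_{i\le\hat\Gamma}dM_i^\zeta\Big)-\big(m_t^\zeta(\hat\Gamma_t)-\rho\hat\Gamma_t\big)\prec N^{0.45}.$$
Since $x-\hat\Gamma_t=O(N^{0.9})$, replacing $\hat\Gamma_t$ by $x$ in the last bracket costs $O_\prec(N^{0.45})$.

What remains of (19) is the expression (15), with its upper limits of integration moved by at most $\tau-\theta$. This changes it by $O_\prec(N^{0.475})$. ∎

The service rate of the queue is set by $\xi$.

**Lemma 6.** *The bounds on $\kappa_N$ in the theorem hold. Uniformly in $t$ and $y\le y_0$,*
$$S^\xi_t(\lfloor yN^{2/3}\rfloor)\simeq\sqrt Nf(y).\tag{21}$$
*Furthermore, in probability,*
$$N^{-1/2}\sup_{-2L\le s\le0}\big|E^\xi(s,0]-J_*|s|\big|\to0.\tag{22}$$

*Proof.* We start with the current. The ordering $\xi\ge\zeta^{[1/2]}$ gives $\kappa_N\ge0$. Let $\chi$ be the stationary TASEP without Langmuir kinetics on the last $n$ sites, with boundary rates $1$ and $1/2$. For these rates the normalization of [2] is $\binom{2n+1}{n}$, so the current is
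$$j_n=\binom{2n-1}{n-1}\Big/\binom{2n+1}{n}=\frac14+\frac1{4(2n+1)}.$$
Consider any process with extraction rate $1/2$ and $\nu=r$. The number of these $n$ sites at which it exceeds $\chi$ increases only through attachments. It drops at each exit not shared by $\chi$. Thus
$$E(s,t]\le E^\chi(s,t]+n+\Pi,$$
where $\Pi$ is Poisson with mean $r\omega nT$. Hence $J_*\le j_n+r\omega n$, and optimizing $n$ bounds $\kappa_N$.

We also need concentration of $E^\chi$. Describe $\chi$ by heights with $H(x-1)-H(x)=\chi_x$ and $H(N)=E^\chi$. An effective ring replaces $H(x)$ by $\min\{H(x-1),H(x+1)+1\}$, the missing term being omitted at an end. This rule is monotone and commutes with adding constants.

Each possible jump therefore raises the expected final value of $H(N)$ by an amount in $[0,1]$. The sum of these amounts, weighted by their rates, is the expected exit rate at the final time, which is at most $1/2$. So the conditional expectation of $E^\chi(s,t]$ is a martingale with predictable variance at most $T/2$. Its initial value is within $n$ of $j_nT$. Choosing $n$ of order $1+\sqrt T$, we obtain for every process as above
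$$E(s,t]\le T/4+O_\prec(1+\sqrt T).\tag{23}$$

Next we prove (21). Let $c=\omega\mu$, $\delta=N^{-0.01}$ and $N^{0.62}\le\ell\le N^{0.7}$. Start waves $\zeta^\pm$ with $\nu=r$ from $\zeta^{[1/2]}$ at the times $t-T_\pm$, where $T_\pm=(1\pm\delta)\sqrt{\ell/c}$. At time $t$ their densities are $\frac12+(1+O(\delta))\sqrt{c\ell}$. Their characteristics have moved left by $cT_\pm^2(1+O(T_\pm/N))$.

Now $\delta\ell$ exceeds both $T_\pm^{3/4}$ and $\ell T_\pm/N$ by a power of $N$. By (9), the backward path of $\zeta^+$ from $(N-\ell,t)$ meets the exit, while that of $\zeta^-$ does not. Neither reaches the entrance. Lemma 1(c), applied from the time of meeting, gives $\xi\le\zeta^+$ on the last $\ell$ sites. Lemma 1(b) gives $\xi\ge\zeta^-$ on the other sites.

Summing these bounds over blocks of $N^{0.62}$ sites proves (21). On the block next to the exit we use $\zeta^{[1/2]}$ as the lower bound, and find
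$$S^\xi_t(\ell)\prec N^{0.43}\qquad(\ell\le N^{0.62}).\tag{24}$$
The upper bound did not use the initial state. So (24) also holds for a copy of $\xi$ started from the full chain at least a time $N^{0.9}$ earlier.

Finally, divide time into blocks of length $T=N^{0.99}$. Let $E_k$ count the exits of $\xi$ in block $k$. Let $\hat E_k$ count those of a copy $\hat\xi$ restarted from the full chain at the beginning of that block. The $\hat E_k$ are independent and identically distributed. We claim that
$$0\le\hat E_k-E_k\prec N^{0.45}.\tag{25}$$

To see this, shift the block to $(0,T]$ and take the backward path of $\xi$ from $(N,T)$. By (12), (23) and $S^\xi\ge S^{[1/2]}$, it satisfies $\int_0^T\omega\ell_u\,du\prec\sqrt N$. Hence $\ell_u\le N^{0.62}$ at some time $u\in[N^{0.9},2N^{0.9}]$. By (24) and Lemma 1(c), $\hat\xi$ makes $\prec N^{0.43}$ additional exits after $u$. Before $u$ it makes $\prec N^{0.45}$ additional exits, by (10) and (23). This proves (25).

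By (10) and (23), the variable $\hat E_k-T/4+N^{0.41}$ lies in $[0,N^{0.496}]$, except with superpolynomially small probability. By (25) and the bound on $\kappa_N$, its mean is $O(N^{0.49})$. Its variance is therefore $O(N^{0.986})$.

There are $O(N^{0.01}\log^2N)$ blocks, so the total variance is $o(N)$. The errors (25) add up to $o(\sqrt N)$. Kolmogorov's maximal inequality gives (22) at the ends of the blocks, and (10) and (23) control the times in between. ∎

We now assemble the profile at time $0$. Put $F_t=b+Z_t$ and $Q=F_0-D_0$. Lemma 5 with $\theta=\tau$ gives $D_t\lesssim F_t$. Since $dE\le dE^\xi$,
$$D_0\lesssim e^{\omega s}F_s+I_s^0\big(dE^\xi-\tfrac14du\big)\qquad(-2L\le s\le0).\tag{26}$$
Let $\ell=\lfloor yN^{2/3}\rfloor$ with $y\le y_0$. From $\eta\le\xi$ and (21), and from (16) at the optimal age, we get
$$S_0(\ell)\lesssim\sqrt Nf(y),\qquad S_0(\ell)\lesssim Q-\sqrt Nf(y).\tag{27}$$

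To show that one of these bounds is attained, follow the backward path of $\eta$ from $(N-\ell,0)$. Suppose first that it visits the entrance after time $-2L$, and define $s_1$ by (20). At time $s_1$, either $\ell_{s_1}\le y_0N^{2/3}$ or the age is $\theta=\tau$. Equality in (16), together with (13) and (17), forces $\tau-\theta\prec N^{5/6}$ and $\ell_{s_1}\prec N^{2/3}$ in both cases. So $X\simeq Z_{s_1}$. If $s_1<0$, it follows that $G_{s_1}(\pi_{s_1})\gtrsim F_{s_1}$. There are three cases in all.

(i) *The time $s_1$ is at least $-N^{0.95}$.* If $s_1=0$, then (14) gives $G_0(N-\ell)\gtrsim F_0-\sqrt Nf(y)$. If $s_1<0$, then (12) gives the stronger bound $G_0(N-\ell)\gtrsim F_0$. So the second bound in (27) is attained. For $\ell=0$, (26) is attained at $s=0$.

(ii) *The time $s_1$ is less than $-N^{0.95}$.* By (12) and (17), the integral of $\omega\ell_u$ over $[s_1,s_1+N^{0.95}]$ is $\prec\sqrt N$. Hence $\ell_{s_2}\prec N^{0.55}$ at some time $s_2$ in this interval. Using (12) again,
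$$G_{s_2}(\pi_{s_2})\gtrsim F_{s_2}\gtrsim D_{s_2},$$
so $S_{s_2}(\ell_{s_2})\gtrsim0$. Together with $S\le S^\xi$ and (24), this gives $D_{s_2}\simeq F_{s_2}$. It also shows that $\xi$ and $\eta$ differ at only $O_\prec(N^{0.49})$ sites on the right of the path.

By Lemma 1(c), this bound persists, and it also bounds the later exits made by $\xi$ alone. So the first bound in (27) is attained, and (26) is attained at $s=s_2$.

(iii) *The path avoids the entrance after time $-2L$.* Let $\xi'$ have the rates of $\xi$ and equal $\eta$ at time $-2L$. Disagreements between $\xi'$ and $\xi$ are never created, and each is erased at rate at least $\omega$. So $\xi'=\xi$ from time $-L$ on, except with probability at most $Ne^{-\omega L}$.

Lemma 1(c) then gives $\eta=\xi$ on the right of the path from time $-L$ on, and the two processes make the same exits. The first bound in (27) is attained, and (26) is attained at $s=-L$.

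We have proved that
$$S_0(\ell)\simeq\min\{\sqrt Nf(y),\,Q-\sqrt Nf(y)\},\tag{28}$$
and that $D_0$ equals the minimum of the right side of (26) to the same accuracy. With (22) and the value of $b$, this gives in probability
$$Q=\sup_{-2L\le s\le0}\Big\{Z_0-e^{\omega s}Z_s+\sqrt N\,\bar q_N\,(1-e^{\omega s})\Big\}+o(\sqrt N).\tag{29}$$

It remains to find the law of $Z$. By (11), the entrance part of (15) may be replaced by a weighted sum of independent Bernoulli variables, with variance $j(\alpha)(1-2\alpha)$ per unit time. Given these variables and the bond clocks, the $M_i$ are still orthogonal martingales. Their variance rates are $\omega(r+\eta_i-2r\eta_i)$.

These rates are linear in $\eta_i$, and $g'(x)=\frac12-\rho(\theta)$ at $x=\Gamma(\theta)$. So (17) allows us to replace $\eta_i$ by $\rho(\tau-d_i)$ in the predictable variances. Increments of $e^{\omega s}Z_s$ over disjoint intervals involve disjoint space-time regions. The martingale central limit theorem therefore makes them asymptotically independent Gaussians.

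Use $e^{-\omega(\tau-\theta)}=\mu/(r-\rho)$ and $\omega\,d\theta=d\rho/(r-\rho)$. The limiting variance of $N^{-1/2}e^{\omega s}Z_s$ is then $e^{2\omega s}/(2\Omega)$ times
$$\mu^2\left[\frac{j(\alpha_c)(1-2\alpha_c)}{(r-\alpha_c)^2}+\int_{\alpha_c}^{1/2}\frac{(r+\rho-2r\rho)(1-2\rho)}{(r-\rho)^3}\,d\rho\right]=\sigma^2.\tag{30}$$
The equality follows because the integrand is $\frac{d}{d\rho}\frac{j(\rho)(1-2\rho)}{(r-\rho)^2}+\frac{2j(\rho)}{(r-\rho)^2}$.

After the replacement (11), consider integers $s,s'\in[-(k+1)N,-kN]$. Burkholder's inequality bounds the fourth moment of $e^{\omega s}Z_s$ by a constant times $e^{-4\Omega k}N^2$. It bounds that of the increment by a constant times $e^{-4\Omega k}(s-s')^2$. Between integers, $Z$ changes by $\prec1$. Kolmogorov's criterion thus gives tightness and uniform control of the remote past in (29).

Along any subsequence on which $\bar q_N\to\bar q$, we conclude that
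$$N^{-1/2}Q\ \Rightarrow\ \sup_{t\le0}\int_t^0e^{\Omega u}\big(\Omega\bar q\,du+\sigma\,d\mathcal B_u\big),\tag{31}$$
where $\mathcal B$ is a standard Brownian motion.

Skorokhod's reflection formula, applied to $e^{\Omega t}q_t$, identifies (31) as the stationary value of the diffusion $dq=-\Omega(q-\bar q)dt+\sigma\,d\mathcal B$ reflected at zero. The same diffusion describes critically loaded queues with impatient customers [16]. Its stationary density, obtained by setting the probability current to zero, is (5).

Lastly, we check that $S$ has no higher maximum further upstream. For $y_0N^{2/3}\le\ell\le N^{0.9}$, use (16) at the age optimal for $y_0$. Since $\bar G$ is nonincreasing in $\ell$, we get $S_0(\ell)\lesssim Q-\sqrt Nf(y_0)$. For larger $\ell$, (17) makes $S_0(\ell)$ negative. Taking $y_0$ large in (28) shows that $q_N-N^{-1/2}Q\to0$ in probability. This proves (4)–(6) and completes the proof of the theorem. ∎

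To summarize, the critical point of shock formation in the TASEP with Langmuir kinetics is governed by fluctuations. Noise from the entrance and from the bulk reservoir travels along the characteristics and accumulates in front of the exit. It sustains a queue of order $\sqrt N$ particles, which the square-root profile turns into a shock with the scaling (1). The mean-field laws of [9] emerge on the shock side of this window, while a detached shock persists on the low-density side.

Two questions remain open. We have bounded $\kappa_N$ but have not shown that it converges; it affects only the origin of the scaling variable $a$. The proof is also specific to hard-core hopping, so whether (1) and (5) extend to the interacting models considered in [9] is not settled here.
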